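# Carter–Payne homomorphisms without the separation hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for a non-zero homomorphism between the Specht modules of any Carter–Payne pair, for the Iwahori–Hecke algebra over any field. With it we remove the separation hypothesis from the composition theorem and the Jantzen filtration theorem of Lyle and Mathas. The resulting Jantzen bound is stronger even for separated pairs, and for Weyl modules we determine exactly when the earlier bound is attained. We also disprove their conjecture on Jucys–Murphy elements.

## 1. Introduction

Few general families of homomorphisms between Specht modules are known, and the most familiar is that of Carter and Payne. This paper studies how these maps compose and how deep in the Jantzen filtration their images lie.

Let $\mathscr H_n$ be the Iwahori–Hecke algebra of $\mathfrak S_n$ over a field $\mathbb F$ of characteristic $p\ge0$, with parameter $\zeta\ne0$. We assume that $1+\zeta+\dots+\zeta^{e-1}=0$ for some $e>1$, and take $e$ minimal. The **levels** are the integers $e,ep,ep^2,\dots$ if $p>0$, and $e$ alone if $p=0$. We write $S^\lambda$ for the Specht modules of [17], and $\Delta^\lambda$ for the corresponding Weyl modules.

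Suppose that the partition $\mu$ of $n$ is obtained from the partition $\lambda$ by moving $\gamma>0$ nodes from row $z$ to row $a<z$. Put $h=\lambda_a-\lambda_z+z-a+\gamma$. Then $(\lambda,\mu)$ is a **Carter–Payne pair** with parameters $(a,z,\gamma)$ if $h$ is divisible by a level greater than $\gamma$. We denote the smallest such level by $\hat e$. The pair is **separated** if $\lambda_r-\lambda_{r+1}\ge\gamma$ for $a<r\le z$.

For any Carter–Payne pair there is a non-zero homomorphism $S^\lambda\to S^\mu$. This is due to Carter and Payne [2] for $\zeta=1$, extending [1], to Lyle [14] when $\gamma=1$ or $z=a+1$, and to Dixon [5] in general. Ellers and Murray [8] composed these maps and bounded their Jantzen layers when $\zeta=1$ and $\gamma=1$. Lyle and Mathas [15, Theorems 1.2 and 1.3] did both for all separated pairs. For $\gamma<e$ they later constructed graded homomorphisms and composed some of them [16]. Forsberg Conde [11] extended that construction to other shapes, and reached longer strips by a change of rings.

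We treat all Carter–Payne pairs. For convenience we assume that $\zeta$ is a square in $\mathbb F$; a remark in §2.5 removes this assumption.

**Theorem 1.1.** *For every Carter–Payne pair $(\lambda,\mu)$, formula (2.7) defines a homomorphism $\theta_{\lambda\mu}:\Delta^\lambda\to\Delta^\mu$ whose restriction $S^\lambda\to S^\mu$ is non-zero.*

The content of this theorem is the formula, whose coefficients are ratios of products of Gaussian integers. In §2.6 we show that it recovers the construction of [15], up to a scalar. We compose maps from left to right.

**Theorem 1.2.** *Suppose that $(\lambda,\sigma)$ and $(\sigma,\mu)$ are Carter–Payne pairs with parameters $(a,y,\gamma)$ and $(y,z,\gamma)$, in either order. Then $(\lambda,\mu)$ is a Carter–Payne pair with parameters $(a,z,\gamma)$, and $\theta_{\lambda\sigma}\theta_{\sigma\mu}=\theta_{\lambda\mu}$. In particular, the composite is non-zero.*

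To define Jantzen filtrations, fix a discrete valuation ring $\mathscr O$ with uniformiser $\pi$, valuation $\operatorname{val}$, residue field $\mathbb F$ and fraction field $K$. Fix $v\in\mathscr O$ such that $q=v^2$ lifts $\zeta$ and such that the Laurent polynomials $[k]=(v^k-v^{-k})/(v-v^{-1})$, for $k\neq0$, are non-zero in $\mathscr O$. Let $\delta_\Delta$ and $\delta_S$ be maximal such that
$$\theta_{\lambda\mu}(\Delta^\lambda)\subseteq J^{\delta_\Delta}(\Delta^\mu)\qquad\text{and}\qquad\theta_{\lambda\mu}(S^\lambda)\subseteq J^{\delta_S}(S^\mu).$$
Set $\delta=\operatorname{val}[h]-\operatorname{val}[\gamma]$. For separated pairs the bound of [15] is $\delta_S\ge\delta$, taking $\mathscr O=\mathbb F[t]_{(t)}$ and $q=\zeta+t$ if $\zeta\ne1$, and $\mathscr O=\mathbb Z_{(p)}$ if $\zeta=1$. Lyle and Mathas ask how tight this bound is.

Put $x_r=\mu_r-r$, and for $a<r<z$ let $B_r=\{x_r-\gamma,\dots,x_r\}$. A **transversal** is a strictly decreasing sequence $\mathbf j=(j_r)_{a<r<z}$ with $j_r\in B_r$. Taking maxima over all transversals, define the non-negative integers
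$$D_0=\max_{\mathbf j}\sum_{a<r<z}\big(\operatorname{val}[j_r-x_z]-\operatorname{val}[x_r-x_z]\big),$$
$$D_1=\max_{\mathbf j}\sum_{a<r<z}\big(\operatorname{val}[x_a-\gamma-j_r]-\operatorname{val}[x_a-x_r]\big).$$
For a partition $\kappa$ let $\operatorname{sch}(\kappa)=\max\{i\mid J^i(S^\kappa)=S^\kappa\}$. This is zero exactly when $\kappa$ is $e$-restricted, that is, when $\kappa_r-\kappa_{r+1}<e$ for all $r$ [17, Chapter 3]. For $k\in\{a,z-1\}$ put $\Sigma_k=\operatorname{sch}((\gamma^k))+\operatorname{sch}(\mu-(\gamma^k))$.

**Theorem 1.3.** *Let $(\lambda,\mu)$ be any Carter–Payne pair.*

*(a) We have $\delta_\Delta\ge\delta+\max(D_0,D_1)$, with equality if $D_0=0$ or $D_1=0$. In particular, $\delta_\Delta=\delta$ if and only if $D_0=D_1=0$.*

*(b) We have $\delta_S\ge\delta_\Delta$, with equality if $\lambda$ is $e$-restricted.*

*(c) We have $\delta_S\ge\delta+\max(D_0+\Sigma_{z-1},\,D_1+\Sigma_a)$.*

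**Corollary 1.4.** *If $\gamma\ge e$ then $\delta_S>\delta$. If $\lambda_r-\lambda_{r+1}<e$ for each positive $r\in\{a-1,z\}$, then $\delta_S=\delta$ if and only if $\lambda$ is $e$-restricted and $D_0=D_1=0$.*

The gain is unbounded, even for separated pairs. Take $e=2$, $\lambda=(z-1,z-1,z-2,\dots,1)$ and $\mu=(z,z-1,\dots,2)$. Then $D_1=0$, and the theorem gives $\delta_S=\operatorname{val}([2][4]\cdots[2z-2])$, whereas $\delta=\operatorname{val}[2z-2]$.

We do not determine $\delta_\Delta$ when both $D_0$ and $D_1$ are positive. Example 2.10 shows that it is then not, in general, a function of the valuations of the $[x_r-x_s+k]$ with $|k|\le\gamma$, and that the bound in (a) can still be attained.

Lyle and Mathas proposed to reach non-separated pairs using a polynomial $L_{\lambda\mu}$ in the Jucys–Murphy elements, applied to a lift $m_{\mathfrak t}$ of the generator of $S^\lambda$. We recall the definitions in §2.6. They conjectured that this gives a non-zero map whenever $\gamma<e$ [15, §2.7].

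**Theorem 1.5.** *Let $(\lambda,\mu)$ be a Carter–Payne pair with $a=1$, $\lambda_{z+1}=0$ and $\gamma<e$. Then $m_{\mathfrak t}L_{\lambda\mu}=0$ if and only if there are integers $r$ and $k$ with*
$$1<r<z,\qquad 0<\mu_r-\mu_{r+1}<k\le\gamma,\qquad k\equiv x_r-x_z\pmod e.$$
*In particular, the conjecture fails for $e=3$, $\lambda=(3,3,2,2)$ and $\mu=(5,3,2)$.*

Our method is to expand the classical lowering vectors of [1] in a tensor product of exterior powers, where no straightening is needed. For $\zeta=1$ and $\gamma=1$, descriptions by columns appear in [8, 12]. Dividing by a common factor before reducing is the strategy of [2, 15]; here finding that factor becomes a matching problem. Bounding the Jantzen layer by pairing inside a larger module is an idea of [8]. Related links between denominators and Jantzen filtrations appear in [9].

Section 2 deduces the main theorems from three technical results: Proposition 2.4, Lemma 2.6 and Proposition 2.8. These are proved in Section 3.

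## 2. Carter–Payne homomorphisms and arc tableaux

We write $X\doteq Y$ if $X=\pm v^iY$ for some $i\in\mathbb Z$.

### 2.1. Weyl modules and Specht modules

Fix $N\ge n+\gamma$. Let $U$ be the divided power form of $U_v(\mathfrak{gl}_N)$ over $\mathscr O$, with simple roots $\alpha_r$ and coproduct
$$E_r\mapsto E_r\otimes1+K_r\otimes E_r,\qquad F_r\mapsto F_r\otimes K_r^{-1}+1\otimes F_r.$$
All modules are graded by weights. The exterior power $\Lambda^k$ has a basis $b_A$ indexed by the $k$-subsets $A$ of $\{1,\dots,N\}$. The generator $E_r$ replaces $r+1$ by $r$, and $F_r$ does the reverse; the result is zero if the replacement is impossible.

For a partition $\mu$, call $\mu'_j$ the **height** of column $j$. Set
$$\Lambda^\mu_{\mathscr O}=\Lambda^{\mu'_1}\otimes\Lambda^{\mu'_2}\otimes\cdots,\qquad b_\mu=b_{\{1,\dots,\mu_1'\}}\otimes b_{\{1,\dots,\mu_2'\}}\otimes\cdots.$$
We use the following standard facts.

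**(W1)** The Weyl module is $\Delta^\mu_{\mathscr O}=Ub_\mu$. It is an $\mathscr O$-direct summand of $\Lambda^\mu_{\mathscr O}$, and the same holds over $\mathbb Z[v,v^{-1}]$. A vector of dominant weight $\lambda$ in $\Delta^\mu=\Delta_{\mathscr O}^\mu\otimes\mathbb F$ that is killed by all $E_r^{(k)}$, $k>0$, is the image of $b_\lambda$ under a unique homomorphism $\Delta^\lambda\to\Delta^\mu$. See [4, 13].

**(W2)** The form $\langle\ ,\ \rangle$ making the tensor basis orthonormal is contravariant: on weight spaces, $E_r^{(k)}$ and $F_r^{(k)}$ are adjoint up to powers of $v$. The submodule $J^i(\Delta^\mu)$ is the image of $\{X\in\Delta^\mu_{\mathscr O}\mid\langle X,\Delta^\mu_{\mathscr O}\rangle\subseteq\pi^i\mathscr O\}$.

**(W3)** For generic $v$, the Weyl module over $\mathbb Q(v)$ is the common kernel of the maps $Z_j$ which act on columns $j$ and $j+1$ by
$$b_A\otimes b_B\longmapsto\sum_{c\in B\setminus A}(-v)^{|A_{>c}|+|B_{<c}|}\,b_{A\cup\{c\}}\otimes b_{B\setminus\{c\}}.$$
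This is quantum skew Howe duality [3], the $Z_j$ being the raising operators of the commuting quantum group.

**(W4)** The algebra $U$ acts through the $q$-Schur algebra [6]. The weight space of $\Delta^\mu_{\mathscr O}$ for $\omega=(1^n)$ is $S^\mu_{\mathscr O}$, with its usual form up to a unit. Hence $J^i(S^\mu)=S^\mu\cap J^i(\Delta^\mu)$. If $\mu$ is $e$-restricted then $S^\mu$ generates $\Delta^\mu$. See [17, Chapters 4 and 5].

Every non-zero submodule of $\Delta^\mu$ meets $S^\mu$ non-trivially. Indeed, $\Delta^\mu$ embeds in tensor space, which has a non-degenerate contravariant form and is generated by its $\omega$-weight space.

### 2.2. Tableaux combinatorics

Fix a partition $\mu$, and let $g_r=\mu_r-\mu_{r+1}$ be its number of columns of height $r$. An **arc tableau** $T$ assigns to each column at most one **arc** $i\to k$. If the column has height $H$, we require $1\le i\le H<k\le N$. We call $i$, $k$ and $H$ the **tail**, **head** and **height** of the arc. The basis vector $b_T$ is obtained from $b_\mu$ by replacing $i$ with $k$ in each such column.

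Reading the columns from left to right gives a word of tails and a word of heads. Writing $\operatorname{inv}$ for the number of strict inversions of a word, set
$$\varepsilon(T)=\sum_{\text{column }j\text{ has an arc}}j\;+\;\operatorname{inv}(\text{tails})-\operatorname{inv}(\text{heads}).$$
For each $r$ we count arcs as follows:

- $\tau_r$, $\eta_r$ and $t_r$ are the numbers with tail $r$, head $r$ and height $r$, respectively;
- $u_r$ is the number with $i<r\le H$;
- $l_r$ is the number with $H<r<k$;
- $n_r$ is the number with $i\le r<k$.

The weight of $T$, meaning that of $b_T$, is $\mu-\sum_rn_r\alpha_r$, and
$$n_{r-1}=u_r+l_r+\eta_r,\qquad n_r=u_r+l_r+\tau_r=u_{r+1}+t_r+l_r.\tag{2.1}$$

Fix $a<z$ and $\gamma>0$. Put $\lambda=\mu-\gamma(\alpha_a+\dots+\alpha_{z-1})$, $h=x_a-x_z-\gamma$ and $s_r=\gamma-u_r-l_r$. In this subsection $\lambda$ need not be a partition.

For an integer parameter $w$, put $[\![i]\!]=v^w[i-w]$ and
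$$W_r(u,l)=[\gamma-u-l]!\;\prod_{i=0}^{u-1}v^{r+\gamma-i}[\![x_r-i]\!]\;\prod_{i=0}^{l-1}\big(-v^{r+1+i}[\![x_r-\gamma+i]\!]\big).$$
Our basic vector is
$$\Theta_{a,z}(w)=\sum_{T\text{ of weight }\lambda}v^{\varepsilon(T)}C_T(w)\,b_T,\qquad\text{where }C_T(w)=\prod_{a<r<z}W_r(u_r,l_r).\tag{2.2}$$
We also write it as $\Theta_{\lambda\mu}(w)$. Two values of $w$ are special: $w_0=x_z$ and $w_1=x_a-\gamma=w_0+h$.

**Example 2.3.** If $\mu=(2,1)$ and $\lambda=(1^3)$ then
$$\Theta_{1,3}(w_0)=v[2]\,b_{23}\otimes b_1+v^3\,b_{13}\otimes b_2-v^2\,b_{12}\otimes b_3.$$
This vector is killed by $Z_1$ and $E_2$, and $E_1$ sends it to $v^2[3]\,b_{13}\otimes b_1$. ◊

**Proposition 2.4.** *Let $0\le k\le\gamma$.*

*(a) For every $w$ we have $\Theta_{a,z}(w)\in\Delta^\mu_{\mathscr O}$.*

*(b) The vector $\Theta_{a,z}(w_0)$ is killed by $E_r$ for $r\ne a$, and*
$$E_a^{(k)}\Theta_{a,z}(w_0)\doteq{h+k-1\brack k}\sum_{T\text{ of weight }\lambda+k\alpha_a}v^{\varepsilon(T)+ks_{a+1}}C_T(w_0)\,b_T.$$

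*(c) The vector $\Theta_{a,z}(w_1)$ is killed by $E_r$ for $r\ne z-1$, and*
$$E_{z-1}^{(k)}\Theta_{a,z}(w_1)\doteq{h+k-1\brack k}\sum_{T\text{ of weight }\lambda+k\alpha_{z-1}}v^{\varepsilon(T)-ks_{z-1}}C_T(w_1)\,b_T.$$

The proof is in §§3.1–3.2.

### 2.3. Constructing the homomorphisms

From now on $(\lambda,\mu)$ is a Carter–Payne pair, so that $g_a,g_{z-1}\ge\gamma$. For $d>1$ the cyclotomic polynomial $\Phi_d$ vanishes at $\zeta$ exactly when $d$ is a level. So for $k\ne0$,
$$\operatorname{val}[k]=\sum_{\text{levels }d\,\mid\,k}\operatorname{val}\Phi_d(q),\tag{2.5}$$
and every summand is positive. Since $\gamma<\hat e$ and $\hat e\mid h$, it follows that
$$\operatorname{val}{h+k-1\brack k}=\operatorname{val}[h]-\operatorname{val}[k]>0\qquad\text{for }1\le k\le\gamma.$$

Call $w$ **admissible** if $w\equiv x_z\pmod{\hat e}$ and $w$ lies in at most one of the sets $B_r$. Both $w_0$ and $w_1$ are admissible, as they lie in none.

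Call a transversal $\mathbf j$ **optimal** if, for every level $d\le\hat e$, it maximises the number of entries congruent to $x_z$ modulo $d$. For any transversal put
$$\beta_{\mathbf j}(w)=\prod_{a<r<z}\ \prod_{i\in B_r\setminus\{j_r\}}[\![i]\!].$$

**Lemma 2.6.** *Let $w$ be admissible.*

*(a) Optimal transversals exist. Each contains every element of $\bigcup_rB_r$ that is congruent to $x_z$ modulo $\hat e$.*

*(b) The minimum of $\operatorname{val}\beta_{\mathbf j}(w)$ is finite, and is attained exactly at the optimal transversals.*

*(c) Let $\mathbf j$ be optimal, and let $T$ have weight $\lambda+k\alpha_a$ or $\lambda+k\alpha_{z-1}$ with $0\le k\le\gamma$. Then $C_T(w)/\beta_{\mathbf j}(w)\in\mathscr O$. Its residue depends neither on $w$ nor on the choice of $\mathscr O$.*

*(d) This residue is non-zero for some $T$ of weight $\lambda$.*

The proof is in §3.4. Let $\mathbf j$ be the lexicographically greatest optimal transversal, and set
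$$\beta_{\lambda\mu}(w)=(-1)^{\sum_r(j_r-x_r+\gamma)}\,v^{\gamma x_z}\,\beta_{\mathbf j}(w).$$
For admissible $w$ define
$$\xi_{\lambda\mu}(w)=\frac{\Theta_{\lambda\mu}(w)}{\beta_{\lambda\mu}(w)},\qquad\theta_{\lambda\mu}(b_\lambda)=\xi_{\lambda\mu}(w)\bmod\pi.\tag{2.7}$$
We abbreviate $\xi_{\lambda\mu}$ to $\xi$ when the pair is clear.

*Proof of Theorem 1.1.* By Proposition 2.4(a), Lemma 2.6 and (W1), the vector $\xi(w)$ lies in $\Delta^\mu_{\mathscr O}$. Its reduction is non-zero and independent of $w$.

Take $w=w_0$ and $k>0$. By Proposition 2.4(b), $E_r^{(k)}\xi(w_0)=0$ for $r\ne a$. By the same result and Lemma 2.6(c), $E_a^{(k)}\xi(w_0)$ is divisible by ${h+k-1\brack k}$, and hence by $\pi$, when $k\le\gamma$. For $k>\gamma$ it is zero by weight. So $\theta_{\lambda\mu}$ exists by (W1). Its image is non-zero, and so meets $S^\mu$ non-trivially. ∎

### 2.4. Composing homomorphisms

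At a suitable value of $w$ the vectors (2.2) factorise, before any reduction.

**Proposition 2.8.** *In the setting of Theorem 1.2, let $w=\min(\mu_y,\sigma_y)-y$. Suppose that $Y\in U^-$ has weight $\lambda-\sigma$ and that $Yb_\sigma=\Theta_{\lambda\sigma}(w)$. Then*
$$\Theta_{\lambda\mu}(w)=[\gamma]!\;Y\,\Theta_{\sigma\mu}(w).$$

The proof is in §3.3.

*Proof of Theorem 1.2.* Take $w$ as in Proposition 2.8. The values of $h$ for the two given pairs are $w_1-w$ and $w-w_0$. Their sum is the value for $(\lambda,\mu)$, so this is a Carter–Payne pair.

The integer $w$ is an endpoint of $B_y$. Since $\mu$ and $\sigma$ are partitions, $B_r$ lies strictly above $w$ for $r<y$ and strictly below $w$ for $r>y$. Thus $w$ is admissible for all three pairs, and every optimal transversal for $(\lambda,\mu)$ has $j_y=w$ by Lemma 2.6(a). These transversals are therefore obtained by joining optimal transversals for the two given pairs, with $w$ between them.

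Row $y$ contributes $v^{\gamma w}[\gamma]!$ to $\beta_{\lambda\mu}(w)$, including its sign. The prefactors for the two given pairs are $v^{\gamma w}$ and $v^{\gamma x_z}$. Hence
$$\beta_{\lambda\mu}(w)=[\gamma]!\,\beta_{\lambda\sigma}(w)\beta_{\sigma\mu}(w).$$
Choose $Y'\in U^-$ of weight $\lambda-\sigma$ with $Y'b_\sigma=\xi_{\lambda\sigma}(w)$. Proposition 2.8 gives $\xi_{\lambda\mu}(w)=Y'\xi_{\sigma\mu}(w)$. Modulo $\pi$, the right side is the image of $b_\lambda$ under $\theta_{\lambda\sigma}\theta_{\sigma\mu}$. ∎

### 2.5. Jantzen filtrations

We use the two lifts $\xi(w_0)$ and $\xi(w_1)$ of $\theta_{\lambda\mu}(b_\lambda)$. Put
$$\mathsf E_0=E_{z-1}^{(\gamma)}\cdots E_a^{(\gamma)},\qquad I_0=\{a+1,\dots,z-1\},$$
$$\mathsf E_1=E_a^{(\gamma)}\cdots E_{z-1}^{(\gamma)},\qquad I_1=\{a,\dots,z-2\}.$$

**Lemma 2.9.** *Let $i\in\{0,1\}$. Then $\mathsf E_i\,\xi(w_i)=c_ib_\mu$, where $\operatorname{val}c_i=\delta+D_i$. If $X\in\Delta^\mu_K$ has weight $\lambda$, is killed by $E_r$ for $r\in I_i$, and satisfies $\mathsf E_iX\doteq b_\mu$, then $\xi(w_i)\doteq c_iX$.*

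*Proof.* Take $k=\gamma$ in Proposition 2.4(b). If $z>a+1$ then the sum there is $\doteq[\gamma]!\,\Theta_{a+1,z}(w_0)$, and if $z=a+1$ it is $\doteq b_\mu$. Iterating gives
$$\mathsf E_0\Theta_{a,z}(w_0)\doteq{h+\gamma-1\brack\gamma}\prod_{a<r<z}[\gamma]!{x_r-x_z-1\brack\gamma}\;b_\mu\doteq{h+\gamma-1\brack\gamma}\beta_{(x_r)}(w_0)\,b_\mu.$$
In the same way, part (c) gives $\mathsf E_1\Theta_{a,z}(w_1)\doteq{h+\gamma-1\brack\gamma}\beta_{(x_r-\gamma)}(w_1)\,b_\mu$. The Gaussian binomial has valuation $\delta$. By Lemma 2.6(b),
$$D_0=\operatorname{val}\frac{\beta_{(x_r)}(w_0)}{\beta_{\lambda\mu}(w_0)},\qquad D_1=\operatorname{val}\frac{\beta_{(x_r-\gamma)}(w_1)}{\beta_{\lambda\mu}(w_1)}.$$
This proves the first claim.

The $\lambda$-weight space of $\Delta_K^\mu$ lies in the simple module generated by $b_\mu$ for the Levi subalgebra on the indices $a,\dots,z$. Deleting the index $a$, or the index $z$, gives a multiplicity-free restriction. So the vectors of weight $\lambda$ killed by the $E_r$ with $r\in I_i$ form a line, and the second claim follows. ∎

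*Remark.* Up to a unit, $\xi(w_0)$ is the only primitive lattice vector on this line. That description makes sense for the $q$-Schur algebra without a square root of $q$. So, by extending scalars and the valuation, our results hold without assuming that $\zeta$ or $q$ is a square, provided that Theorem 1.2 is read up to a non-zero scalar.

*Proof of Theorem 1.3.* (a) Let $T_0$ and $T_1$ be arc tableaux consisting of $\gamma$ arcs $a\to z$, all of height $z-1$ for $T_0$ and all of height $a$ for $T_1$. Then $b_{T_i}$ is killed by $E_r$ for $r\in I_i$, and $\mathsf E_ib_{T_i}\doteq b_\mu$. The orthogonal projection $\Lambda^\mu_K\to\Delta^\mu_K$ is a homomorphism, so Lemma 2.9 applies to the projection of $b_{T_i}$. Therefore
$$\langle\xi(w_i),X\rangle\doteq c_i\langle b_{T_i},X\rangle\in c_i\mathscr O\qquad\text{for all }X\in\Delta^\mu_{\mathscr O}.$$
As $b_\lambda$ generates $\Delta^\lambda$, this gives $\delta_\Delta\ge\delta+D_i$ for both values of $i$.

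Suppose that $D_1=0$. The coefficient of $b_{T_0}$ in $\xi(w)$ is $\doteq\beta_{(x_r-\gamma)}(w)/\beta_{\lambda\mu}(w)$. This is a unit for $w=w_1$, and hence also for $w=w_0$. So $\langle\xi(w_0),\xi(w_0)\rangle$ has valuation exactly $\operatorname{val}c_0$. The same is then true of $\langle\xi(w_0)+\pi X,\xi(w_0)\rangle$ for every $X\in\Delta_{\mathscr O}^\mu$. Thus no lift of $\theta_{\lambda\mu}(b_\lambda)$ lies deeper, and $\delta_\Delta=\delta+D_0$. If $D_0=0$, exchange the subscripts $0$ and $1$ and use the transversal $(x_r)$.

(b) This follows from (W4).

(c) Let $(i,k)$ be $(0,z-1)$ or $(1,a)$, and put $\rho=(\gamma^k)$ and $\kappa=\mu-\rho$. The assignment $b_\mu\mapsto b_\kappa\otimes b_\rho$ embeds $\Delta^\mu_{\mathscr O}$ isometrically in $M=\Delta^\kappa_{\mathscr O}\otimes\Delta^\rho_{\mathscr O}$.

Let $b'\in\Delta^\rho_{\mathscr O}$ be the extremal weight vector in which every column carries the arc $a\to z$. Lemma 2.9 applies to the projection of $b_\kappa\otimes b'$ onto $\Delta_K^\mu$. Hence, for $Y\in U$ of weight $\omega-\lambda$ and $X\in S^\mu_{\mathscr O}$,
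$$\langle Y\xi(w_i),X\rangle\doteq c_i\langle Y(b_\kappa\otimes b'),X\rangle.$$

The $\omega$-weight space of $M$ is an orthogonal sum of tensor products of weight spaces whose weights have all entries $0$ or $1$. When two such weights differ by $\alpha_r$, the operators $E_r$ and $F_r$ are inverse isomorphisms between the weight spaces. So each summand is isometric to $S^\kappa_{\mathscr O}\otimes S^\rho_{\mathscr O}$, up to a unit. The pairing on the right is therefore divisible by $\pi^{\Sigma_k}$. ∎

*Proof of Corollary 1.4.* If $\gamma\ge e$ then $(\gamma^{z-1})$ is not $e$-restricted. If $\lambda_r-\lambda_{r+1}\ge e$ for some $r\notin\{a-1,z\}$, then $\mu-(\gamma^{z-1})$ is not $e$-restricted. In both cases $\Sigma_{z-1}>0$. Now apply Theorem 1.3. ∎

**Example 2.10.** Let $\mathscr O=\mathbb Z_{(5)}$, $v=1$ and $(a,z,\gamma)=(1,4,1)$. Take $\mu=(13,9,4)$ or $\mu=(18,14,9)$. The integers $x_r-x_s+k$, for $r<s\le4$ and $|k|\le1$, have the same valuations in the two cases, and $\delta=D_0=D_1=1$.

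The $\lambda$-weight space has a basis $X_1,\dots,X_4$ obtained by applying $F_1F_3F_2$, $F_1F_2F_3$, $F_3F_2F_1$ and $F_2F_1F_3$ to $b_\mu$. Put $(A,B,C)=(g_1,g_2,g_3)$, which is $(4,5,4)$ or $(4,5,9)$. The Gram matrix is
$$\begin{pmatrix}B(A+1)(C+1)&BC(A+1)&AB(C+1)&ABC\\BC(A+1)&C(A+1)(B+1)&ABC&AC(B+1)\\AB(C+1)&ABC&A(B+1)(C+1)&AC(B+1)\\ABC&AC(B+1)&AC(B+1)&AC(B+2)\end{pmatrix}.$$
Its determinant $A^2BC^2(A+B+1)(B+C+1)(A+B+C+2)$ has valuation $4$.

Modulo $5$ the radical is spanned by $X_1$ and $X=X_2-X_3$. In both cases $25$ divides $\langle X_1,X_1\rangle$ and $\langle X_1,X\rangle$, while $\langle X,X\rangle$ is $80$ in the first case and $150$ in the second. The elementary divisors therefore have valuations $(0,0,1,3)$ and $(0,0,2,2)$, respectively. Since $\delta_\Delta\ge2$, we get $\delta_\Delta=3$ in the first case and $\delta_\Delta=2$ in the second. ◊

### 2.6. Jucys–Murphy elements

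Assume that $a=1$ and $\lambda_{z+1}=0$. This is the case to which [15] reduces by row removal. Let $\nu=(\lambda_1+\gamma,\lambda_2,\dots,\lambda_z)$ and $\mathcal R=\{r<z\mid\nu_r>\nu_{r+1}\}$. The element of [15, §2.7] is
$$L_{\lambda\mu}=\prod_{r\in\mathcal R}\prod_{j=1}^\gamma\Big(L_{n+j}-\frac{q^{x_r}-1}{q-1}\Big),$$
where the $L_k$ are the Jucys–Murphy elements of $\mathscr H_{n+\gamma}$.

Let $\mathfrak t$ be the $\nu$-tableau obtained by appending $n+1,\dots,n+\gamma$ to the first row of the initial $\lambda$-tableau, and let $m_{\mathfrak t}\in S^\nu$ be its Murphy basis element. We regard $S^\mu$ as the bottom term of the Specht filtration of the restriction of $S^\nu$ to $\mathscr H_n$. We embed each weight space of a Weyl module in the Specht module in the usual way: a tableau with repeated entries goes to the sum of the row standard tableaux that it represents.

**Proposition 2.11.** *Let $\Pi=\prod_{r\in\mathcal R}\prod_{k=1}^\gamma[x_r-x_z-k]$. Then $m_{\mathfrak t}L_{\lambda\mu}\doteq(\Pi/c_0)\,\xi(w_0)$ in $S^\nu_{\mathscr O}$.*

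*Proof.* For $r<z$ and $0\le k\le\gamma$, let $X_{r,k}\in\Delta^\nu_{\mathscr O}$ be given by the row standard tableau with $\gamma-k$ entries $z+1$ in row $r$, with $k$ such entries in row $r+1$, and with all other entries equal to their row index. Then $X_{1,0}=m_{\mathfrak t}$ and $X_{r,\gamma}=X_{r+1,0}$. The vector $X_{z-1,\gamma}$ is the generator $b_\mu$ for $U_v(\mathfrak{gl}_z)$.

Use the Garnir relation which symmetrises all of row $r$ together with one entry of row $r+1$ (see [10] for the version with repeated entries). It gives $E_rX_{1,0}=0$ for $1<r<z$, and $E_rX_{r,k}\doteq[k+1]X_{r,k+1}$ for $k<\gamma$. So $\mathsf E_0m_{\mathfrak t}\doteq b_\mu$.

Over $K$, the part of $\Delta^\nu$ with $\gamma$ entries $z+1$ and no larger entries is a multiplicity-free $U_v(\mathfrak{gl}_z)$-module. Its constituents are indexed by the $\kappa$ for which $\nu/\kappa$ is a horizontal strip of size $\gamma$. By Lemma 2.9, the $\mu$-component of $m_{\mathfrak t}$ is $\doteq\xi(w_0)/c_0$.

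The symmetric polynomial $L_{\lambda\mu}$ acts on the $\kappa$-component by evaluation at the $q$-contents of $\nu/\kappa$. If $\kappa\ne\mu$ then this strip contains the last node of a row in $\mathcal R$, so the value is zero. For $\kappa=\mu$ the value is $\doteq\Pi$. ∎

For a separated pair, the map of [15] sends the generator of $S^\lambda$ to the non-zero reduction of a scalar multiple of $m_{\mathfrak t}L_{\lambda\mu}$. It is therefore a non-zero multiple of $\theta_{\lambda\mu}$.

*Proof of Theorem 1.5.* By Proposition 2.11, $m_{\mathfrak t}L_{\lambda\mu}$ vanishes over $\mathbb F$ exactly when $\operatorname{val}\Pi>\delta+D_0$. Row $1$ contributes $\delta$ to $\operatorname{val}\Pi$. The other rows contribute $\sum\operatorname{val}[i-x_z]$, summed over the pairs $(r,i)$ with
$$1<r\in\mathcal R,\qquad x_r-\gamma\le i<x_r,\qquad i\equiv x_z\pmod e.$$

Here $\hat e=e$. By Lemma 2.6(a), $D_0=\sum\operatorname{val}[i-x_z]$, summed over the $i\in\bigcup_rB_r$ that are congruent to $x_z$ modulo $e$ and are not of the form $x_r$. Each such $i$ satisfies $x_{r+1}<i<x_r$ for a unique $r$, and then $i\in B_r$ and $r\in\mathcal R$. (For $r=z-1$ use $i\ge x_z+e>x_z+\gamma$.)

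So $D_0$ accounts for exactly the pairs with $i>x_{r+1}$, and vanishing occurs if and only if some pair has $i\le x_{r+1}$. With $k=x_r-i$ this says that $g_r<k\le\gamma$. That forces $r<z-1$, in which case $r\in\mathcal R$ means $g_r>0$. In the stated example $h=6$, and we may take $r=k=2$. ∎

## 3. Operators acting on arc tableaux

The statements proved in §§3.1–3.3 do not depend on $e$ or $p$. In §§3.1–3.2 we take $v$ to be an indeterminate and specialise afterwards. We use the identity
$$[A-B]=v^{-B}[A]-v^{-A}[B].\tag{3.1}$$
If $s=\gamma-u-l>0$, the definition of $W_r$ gives
$$\begin{aligned}[s]\,W_r(u+1,l)&=v^{r+w+\gamma-u}\,[x_r-u-w]\,W_r(u,l),\\ [s]\,W_r(u,l+1)&=-v^{r+w+1+l}\,[x_r-\gamma+l-w]\,W_r(u,l).\end{aligned}\tag{3.2}$$
The arguments of the two Gaussian integers on the right differ by $s$, so (3.1) yields
$$W_r(u,l+1)+vW_r(u+1,l)=v^{\mu_r+1-u+l}\,W_r(u,l).\tag{3.3}$$

### 3.1. Adjacent columns

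*Proof of Proposition 2.4(a).* By (W1) and (W3) it suffices to show that $Z_j\Theta_{a,z}(w)=0$ for each $j$. Let columns $j$ and $j+1$ have heights $H\ge H'$, and write $P=\{1,\dots,H\}$ and $P'=\{1,\dots,H'\}$. Fix the other columns. A basis vector occurring in some $Z_jb_T$ has one of three forms in columns $j$ and $j+1$.

*Form 1: $P\cup\{k\}$ and $(P'\setminus\{i,i'\})\cup\{k'\}$.* This arises from exactly two tableaux, which differ by exchanging the tails $i$ and $i'$ and have the same $C_T$. The one with the larger tail on the left has $\varepsilon$ larger by $1$, and $Z_j$ contributes $(-v)^{H-1}$ for it instead of $(-v)^H$. The two terms cancel.

*Form 2: $(P\setminus\{i\})\cup\{k,k'\}$ and $P'\setminus\{i'\}$.* The two tableaux now differ by exchanging the heads, and again have the same $C_T$. The one with the larger head on the left has $\varepsilon$ smaller by $1$, and $Z_j$ contributes $(-v)^{H'}$ for it instead of $(-v)^{H'-1}$. These terms also cancel.

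*Form 3: $P\cup\{k\}$ and $P'\setminus\{i\}$.* This arises from the following tableaux:

- $T_{H'}$, with $i\to k$ in column $j$ and no arc in column $j+1$;
- $T_r$ for $H'<r\le H$, with $r\to k$ in column $j$ and $i\to r$ in column $j+1$;
- $T_{H+1}$, with no arc in column $j$ and $i\to k$ in column $j+1$.

In every case $Z_j$ contributes $(-v)^{H+H'-r}$ for $T_r$. Also $\varepsilon(T_{H+1})=\varepsilon(T_{H'})+1$.

Suppose that $H'<r\le H$. Then $a<r<z$ and $j=\mu_r$. Let $u_r$ and $l_r$ count only the arcs in the fixed columns. Among those arcs, equally many have tail $r$ and head $r$. Hence
$$\begin{aligned}\varepsilon(T_r)-\varepsilon(T_{H'})&=j+1-\#\{\text{tails}\le r\text{ on the left}\}+\#\{\text{heads}\ge r\text{ on the right}\}\\&=\mu_r+1-u_r+l_r.\end{aligned}$$

For $H'\le r\le H$ put
$$Q_r=(-v)^{-r}\prod_{H'<c\le r}W_c(u_c,l_c+1)\prod_{r<c\le H}W_c(u_c+1,l_c).$$
Up to a common factor, $T_{H'}$ contributes $Q_{H'}$ and $T_{H+1}$ contributes $-Q_H$. By (3.3), each remaining $T_r$ contributes $Q_r-Q_{r-1}$. The total is zero. ∎

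### 3.2. Raising operators

**Lemma 3.4.** *Let $X=\sum_Sv^{\varepsilon(S)}f(S)b_S$, summed over the arc tableaux of a fixed weight, where $f$ depends only on the numbers $u_i$ and $l_i$. Then $E_rX$ is a combination of arc tableaux, and the coefficient of $b_T$ is*
$$v^{\varepsilon(T)+\tau_{r+1}-\tau_r-1}\Big([\tau_{r+1}]f^u+v^{g_r+1}[\eta_r]f^l+v^{\mu_r+1-u_{r+1}+l_r}[g_r-t_r]f^0\Big).$$
*Here all statistics are those of $T$, and $f^0$ is the value of $f$ at these statistics. The values $f^u$ and $f^l$ are obtained by first adding $1$ to $u_{r+1}$ and to $l_r$, respectively.*

*Proof.* Replacing $r+1$ by $r$ in a column takes an arc tableau to an arc tableau. So the tableaux $S$ contributing to $b_T$ are obtained from $T$ by changing $r$ to $r+1$ in one column $j$. Such an $S$ contributes $v^{\varepsilon(S)+c}f(S)$, where $c$ is the number of entries $r$ minus the number of entries $r+1$ to the left of column $j$. There are three cases.

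*Column $j$ has height greater than $r$.* A tail $r+1$ becomes $r$, and $f(S)=f^u$. Let $o$ be the number of tails $r+1$ on the left. Then
$$\varepsilon(S)-\varepsilon(T)=o-\#\{\text{tails }r\text{ on the right}\},\qquad c=o-\#\{\text{tails }r\text{ on the left}\}.$$
These add up to $2o-\tau_r$. Summing over $0\le o<\tau_{r+1}$ gives the first term.

*Column $j$ has height less than $r$.* A head $r$ becomes $r+1$, and $f(S)=f^l$. Let $o$ be the number of heads $r$ on the right. Then
$$\varepsilon(S)-\varepsilon(T)=\#\{\text{heads }r+1\text{ on the left}\}-o.$$
Subtracting the columns from $j$ onwards from the total weight of $T$ gives
$$c=(g_r-\tau_r+\eta_r+\tau_{r+1}-\eta_{r+1})-1-o+\#\{\text{heads }r+1\text{ on the right}\}.$$
These add up to $g_r+\tau_{r+1}-\tau_r+\eta_r-1-2o$. Summing over $0\le o<\eta_r$ gives the second term.

*Column $j$ has height $r$.* Since $S$ is an arc tableau, this column has no arc in $T$ and has the arc $r\to r+1$ in $S$. So $f(S)=f^0$. Call the arcs of $T$ of height $r$ *middle arcs*, and let $o$ be the number of columns of height $r$ on the left with no arc. Then
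$$\begin{aligned}j&=\mu_{r+1}+1+o+\#\{\text{middle arcs on the left}\},\\ \varepsilon(S)-\varepsilon(T)&=j-u_{r+1}+l_r+\#\{\text{middle arcs on the right with tail}<r\}\\&\qquad-\#\{\text{middle arcs on the left with head}>r+1\},\\ c&=\tau_{r+1}-\#\{\text{arcs of height}>r\text{ with tail }r\}+o\\&\qquad+\#\{\text{middle arcs on the left with tail}<r\}\\&\qquad-\#\{\text{middle arcs on the left with head }r+1\}.\end{aligned}$$
Hence $\varepsilon(S)-\varepsilon(T)+c=\mu_{r+1}+1+2o+t_r-u_{r+1}+l_r+\tau_{r+1}-\tau_r$. Summing over $0\le o<g_r-t_r$ gives the third term. ∎

*Proof of Proposition 2.4(b) and (c).* For arbitrary $w$, let $\Theta_k^+$ and $\Theta_k^-$ denote the sums in (b) and (c). Thus $\Theta_0^\pm=\Theta_{a,z}(w)$. By weight, this vector is killed by $E_r$ unless $a\le r<z$.

If $z=a+1$ then only the third term of Lemma 3.4 occurs. It gives $E_a\Theta^\pm_k\doteq[h+k]\Theta^\pm_{k+1}$, as required.

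Suppose that $z>a+1$. Consider a tableau $T$ with $n_r=\gamma-k-1$ and with $n_i=\gamma$ for the other $i\in\{a,\dots,z-1\}$. Put
$$A=x_r-\gamma+l_r-w,\qquad B=x_{r+1}-u_{r+1}-w,\qquad G=v^{\mu_r+1-u_{r+1}+l_r}.$$
By (2.1) we have $g_r-t_r=A-B+k$. Moreover, $\tau_{r+1}=s_{r+1}>0$ if $r<z-1$, and $\eta_r=s_r>0$ if $r>a$. So for $f(S)=C_S(w)$, equation (3.2) shows that the three terms in the bracket of Lemma 3.4 are $GC_T(w)$ times
$$v^{-A}[B],\qquad-v^{-B}[A],\qquad[A-B+k].$$
The first term is absent if $r=z-1$, and the second is absent if $r=a$.

*Case $a<r<z-1$.* Here $k=0$, and the three terms cancel by (3.1). Thus $E_r\Theta_{a,z}(w)=0$.

*Case $r=a$.* In $\Theta_k^+$, the factor $v^{ks_{a+1}}$ multiplies the first term by $v^{-k}$ relative to the third. Their sum is then $v^{-B}[A+k]$. Here $A=x_a-\gamma-w$ and $\tau_{a+1}=s_{a+1}$, while $Gv^{-B}$ and $\tau_a$ do not depend on $T$. Therefore
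$$E_a\Theta^+_k\doteq[w_1-w+k]\,\Theta^+_{k+1}.$$

*Case $r=z-1$.* In $\Theta^-_k$, the second term is multiplied by $v^k$ relative to the third. Their sum is then $-v^{-A}[B-k]$. Here $B=x_z-w$ and $\tau_{z-1}=s_{z-1}-k-1$, while $Gv^{-A}$ does not depend on $T$. Therefore
$$E_{z-1}\Theta^-_k\doteq[w-w_0+k]\,\Theta^-_{k+1}.$$

Setting $w=w_0$ in these formulas proves (b), and setting $w=w_1$ proves (c). ∎

### 3.3. Joining arcs

*Proof of Proposition 2.8.* Let $R$ run over the arc tableaux in $\Theta_{\lambda\sigma}(w)$, and $S$ over those in $\Theta_{\sigma\mu}(w)$. Let $N_S$ be the number of arcs of $S$.

*Case 1: $\sigma_y=\mu_y-\gamma$.* Exactly $\gamma$ columns $j_1<\dots<j_\gamma$ of $S$ have tail $y$, and $Y$ involves only the $F_r$ with $r<y$. These generators act trivially on a column containing all of $1,\dots,y$, and they ignore entries greater than $y$. After such columns and entries are deleted, $b_S$ and $b_\sigma$ coincide, with column $j_i$ corresponding to column $\sigma_y+i$. Hence
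$$Yb_S=\sum_Rv^{\varepsilon(R)}C_R(w)\,b_{R*S},$$
where $R*S$ is obtained from $S$ as follows. An arc $c\to y$ in column $\sigma_y+i$ of $R$ replaces the tail in column $j_i$ by $c$. The remaining $N_R$ arcs of $R$ are copied. Let $I$ be the set of indices $i$ for which a tail is replaced, and put $u=|I|$.

The map $(R,S)\mapsto T=R*S$ is a bijection onto the arc tableaux of weight $\lambda$ with $l_y=0$, and $C_T=W_y(u,0)C_RC_S$. Since $w=x_y-\gamma$, we have $W_y(u,l)=0$ for $l>0$, and
$$W_y(u,0)=[\gamma]!\,v^{u\mu_y-\binom u2}.$$
It remains to show that $\varepsilon(T)-\varepsilon(R)-\varepsilon(S)=-u\mu_y+\binom u2$.

The tails of $R$ are less than $y$ and those of $S$ are at least $y$. The heads of $R$ are at most $y$, with exactly $\gamma$ equal to $y$, and those of $S$ exceed $y$. So the differences for the three statistics in $\varepsilon$ are
$$\begin{aligned}\text{column sums:}&\quad-u(\mu_y-\gamma)-\textstyle\sum_{i\in I}i,\\ \text{tail inversions:}&\quad(N_S-u)N_R+\textstyle\sum_{i\in I}i-\binom{u+1}2,\\ \text{head inversions:}&\quad N_SN_R-u(N_R-\gamma+u).\end{aligned}$$
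The first plus the second minus the third is $-u\mu_y+\binom u2$, as required.

*Case 2: $\sigma_y=\mu_y+\gamma$.* Now let $j_1<\dots<j_\gamma$ be the columns of $S$ with head $y$. The element $Y$ involves only the $F_r$ with $r\ge y$, so we may ignore entries less than $y$. The same formula for $Yb_S$ holds, where now an arc $y\to c$ in column $\mu_y+i$ of $R$ replaces the head in column $j_i$ by $c$. Define $I$ and $N_R$ as before, and put $l=|I|$.

This gives a bijection onto the tableaux of weight $\lambda$ with $u_y=0$, and $C_T=W_y(0,l)C_RC_S$. Since $w=x_y$, we have $W_y(u,l)=0$ for $u>0$, and $W_y(0,l)=[\gamma]!\,v^{l\mu_y+\binom{l+1}2}$. The three differences are
$$\begin{aligned}\text{column sums:}&\quad-l\mu_y-\textstyle\sum_{i\in I}i,\\ \text{tail inversions:}&\quad N_RN_S-l(N_R-\gamma+l),\\ \text{head inversions:}&\quad N_R(N_S-l)+\textstyle\sum_{i\in I}(\gamma-i)-\binom l2.\end{aligned}$$
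Hence $\varepsilon(T)-\varepsilon(R)-\varepsilon(S)=-l\mu_y-\binom{l+1}2$, which completes the proof. ∎

### 3.4. Common divisors of the coefficients

For separated pairs the sets $B_r$ are disjoint, and the rows can be handled one at a time, as in [15, §3.3]. In general, different rows compete for the same integers.

*Proof of Lemma 2.6.* (a) The partial systems of distinct representatives of the sets $B_r$ are the independent sets of a matroid [7]. Since $(x_r)$ is a full system, the bases are the full systems. Both endpoints of $B_r$ decrease with $r$, so two representatives in the wrong order can be exchanged. The bases are thus exactly the sets underlying transversals.

Let $A_d=\{i\in\bigcup_rB_r\mid i\equiv x_z\bmod d\}$. As $d$ decreases through the levels $d\le\hat e$, these sets increase. Start with a maximal independent subset of $A_{\hat e}$. Extend it successively to a maximal independent subset of each $A_d$, and finally to a basis. The result is optimal.

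Each $B_r$ has $\gamma+1\le\hat e$ elements, so it meets $A_{\hat e}$ at most once. Hence $A_{\hat e}$ is itself independent, and every optimal transversal contains it.

(b) By (a), an optimal $\mathbf j$ contains $w$ whenever $w\in\bigcup_rB_r$. As $w$ is admissible, this gives $\beta_{\mathbf j}(w)\neq0$. An optimal $\mathbf j$ also maximises the number of entries congruent to $w$ modulo every level $d$: by definition if $d\le\hat e$, and by (a) otherwise. So it minimises the number of factors $[\![i]\!]$ of $\beta_{\mathbf j}(w)$ with $d\mid i-w$. A transversal that is not optimal fails to do so for some $d$. Now apply (2.5).

(c) Let $J_r=\{x_r-\gamma+l_r,\dots,x_r-u_r\}$, a subset of $B_r$ with $s_r+1\ge1$ elements. Up to a sign and a power of $v$, neither depending on $w$,
$$C_T(w)=\prod_{a<r<z}[s_r]!\prod_{i\in B_r\setminus J_r}[\![i]\!].$$
For $a<r<z-1$ we have $n_r=\gamma$, so (2.1) gives
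$$\min J_r-\max J_{r+1}=g_r+1-t_r\ge1.$$
Thus the intervals $J_r$ are disjoint and decreasing.

Choose $i_r\in J_r$ such that $i_r-w$ is divisible by every level dividing some element of $J_r-w$, taking $i_r=w$ if $w\in J_r$. Then $\mathbf i=(i_r)$ is a transversal, and
$$C_T(w)\doteq\beta_{\mathbf i}(w)\prod_{a<r<z}\frac{[s_r]!}{\prod_{i\in J_r\setminus\{i_r\}}[i-w]}.$$
For each level $d$, at most $\lfloor s_r/d\rfloor$ of the integers $i-w$ in the $r$th denominator are divisible by $d$. Together with the proof of (b), this shows that $C_T(w)/\beta_{\mathbf j}(w)$ is zero or is $\doteq$ a product of powers of the $\Phi_d(q)$ in which no level has a negative exponent. So it lies in $\mathscr O$, and its residue is determined by the residue of $v$.

It remains to vary $w$. If $\bigcup_rJ_r$ does not contain $A_{\hat e}$, then $\mathbf i$ is not optimal, and the residue is zero for every admissible $w$. Otherwise the factors $[\![i]\!]$ with $i\in A_{\hat e}$ occur equally often in $C_T(w)$ and $\beta_{\mathbf j}(w)$, and they cancel. Replacing $w$ by an admissible $w'$ changes each remaining $[\![i]\!]$ by a unit multiple of $[w'-w]$. By (2.5), this has greater valuation than $[\![i]\!]$. So the residue of the ratio is unchanged.

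(d) Put $k_r=x_r-j_r$ for $a<r<z$, and put $k_a=\gamma$ and $k_z=0$. For each $i\in\{1,\dots,\gamma\}$ we build a chain of arcs from $a$ to $z$. Call row $r$ *marked* if $i\le k_r$. Break the chain at each marked row $r>a$ for which $r-1$ is unmarked. For every resulting arc $c\to c'$ there is a unique marked $r$ with $c\le r<c'$ and $r+1$ unmarked. Give the arc this height $r$.

In total there are $\max(0,k_r-k_{r+1})$ arcs of height $r$. This is at most $g_r$: if $a<r<z-1$ because $j_r>j_{r+1}$, and otherwise because $g_r\ge\gamma$. So the arcs fit into distinct columns and form an arc tableau $T$ of weight $\lambda$.

A chain contributes to $l_r$ exactly when $r$ is unmarked. Hence $l_r=\gamma-k_r$ and $\min J_r=j_r$, so that
$$\beta_{\mathbf j}(w_0)\doteq C_T(w_0)\prod_{a<r<z}{j_r-w_0+s_r\brack s_r}.$$
Thus $C_T(w_0)$ divides $\beta_{\mathbf j}(w_0)$ in $\mathscr O$. By (c), their ratio is a unit. ∎

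## References

1. R. W. Carter and G. Lusztig, *On the modular representations of the general linear and symmetric groups*, Math. Z. 136 (1974), 193–242.
2. R. W. Carter and M. T. J. Payne, *On homomorphisms between Weyl modules and Specht modules*, Math. Proc. Cambridge Philos. Soc. 87 (1980), 419–425.
3. S. Cautis, J. Kamnitzer and S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014), 351–390.
4. R. Dipper and G. James, *$q$-tensor space and $q$-Weyl modules*, Trans. Amer. Math. Soc. 327 (1991), 251–282.
5. J. Dixon, *Some results concerning Verma modules*, Ph.D. thesis, Queen Mary, University of London.
6. J. Du, *A note on quantized Weyl reciprocity at roots of unity*, Algebra Colloq. 2 (1995), 363–372.
7. J. Edmonds and D. R. Fulkerson, *Transversals and matroid partition*, J. Res. Nat. Bur. Standards 69B (1965), 147–153.
8. H. Ellers and J. Murray, *Carter–Payne homomorphisms and branching rules for endomorphism rings of Specht modules*, J. Group Theory 13 (2010); arXiv:0902.2291.
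9. M. Fang, K. J. Lim and K. M. Tan, *Jantzen filtration of Weyl modules, product of Young symmetrizers and denominator of Young's seminormal basis*, arXiv:1904.13040.
10. M. Fayers, *An algorithm for semistandardising homomorphisms*, J. Algebra 364 (2012), 38–51.
11. M. Forsberg Conde, *A generalization of Carter–Payne homomorphisms*, arXiv:2506.05800.
12. M. Künzer, *A one-box-shift morphism between Specht modules*, Electron. Res. Announc. Amer. Math. Soc. 6 (2000), 90–94.
13. B. Leclerc and P. Toffin, *A simple algorithm for computing the global crystal basis of an irreducible $U_q(\mathfrak{sl}_n)$-module*, Internat. J. Algebra Comput. 10 (2000), 191–208.
14. S. Lyle, *Some $q$-analogues of the Carter–Payne theorem*, J. Reine Angew. Math. 608 (2007), 93–121.
15. S. Lyle and A. Mathas, *Carter–Payne homomorphisms and Jantzen filtrations*, J. Algebraic Combin. 32 (2010), 417–457. Numbering follows arXiv:0912.2038.
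16. S. Lyle and A. Mathas, *Cyclotomic Carter–Payne homomorphisms*, Represent. Theory 18 (2014), 117–154.
17. A. Mathas, *Iwahori–Hecke algebras and Schur algebras of the symmetric group*, University Lecture Series 15, Amer. Math. Soc., 1999.
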